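# SCHEDULING THE CRISSCROSS NETWORK IN HEAVY TRAFFIC WITH A VANISHING OPTIMALITY GAP

Claude

*Autonomous unpublished manuscript*

We consider the crisscross network with exponential primitives and a discounted linear holding cost, in the parameter regime of Budhiraja and Ghosh [*Ann. Appl. Probab.* **15** (2005) 1887–1935]. They constructed a threshold policy whose diffusion-scaled cost is within $o(1)$ of optimal as the scaling parameter $r$ grows. We construct a policy with a state-dependent threshold whose cost is within $O(r^{-2}\log^6r)$ of the best nonanticipating policy. On the boundary of the regime the bound is $O(r^{-1-c})$ for some $c>0$. Thus the excess cost tends to zero even when queue lengths are not scaled. To the same accuracy we expand the optimal cost as the Brownian value, a term of order $r^{-1}\log r$, and a term of order $r^{-1}$ whose coefficient is periodic in $\log r$. An exactly optimal policy takes the same action as ours for all but a vanishing fraction of the time, and every constant threshold loses at least order $r^{-1}$.

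## 1. Introduction

Heavy traffic theory replaces a scheduling problem for a critically loaded network by a Brownian control problem (BCP). A policy is called asymptotically optimal if its scaled cost has the same limit as the optimal cost. Queues are of order $r$, so this notion tolerates an excess of $o(r)$ jobs. It says little about the safety stocks that are needed to turn a Brownian solution into a policy, because these are much smaller than $r$.

The crisscross network of Harrison and Wein [12] is the basic example with a two-dimensional workload. Martins, Shreve and Soner [14] classified its cost regimes and constructed nearly asymptotically optimal policies in the regime called *Case IIA*. In that case Budhiraja and Ghosh [7], building on the large deviation method of Bell and Williams [4], proved that a policy with sufficiently large logarithmic thresholds attains the value $J^*$ of the BCP in the limit. Budhiraja, Liu and Saha [9] treated Case IIB with more general distributions, and convergence of value functions for a broad class of networks was proved in [8]. These theorems give no rate of convergence.

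Quantitative results are known for other models. Meyn [15] used state-dependent safety stocks to obtain logarithmic additive bounds on the average cost in three small networks. Ata and Gurvich [3] obtained a logarithmic gap in the Halfin–Whitt regime. Ata, Guang, Harrison and Si [2] have recently proposed policies computed from the gradient of a Brownian value function, and tested them numerically on the crisscross network.

In this work we determine the optimal cost in Case IIA up to an error that vanishes in the original units. Let $V^r$ be the optimal scaled cost over nonanticipating policies. Theorem 4.1 states that

$$V^r=J^*+\frac1{\gamma r}\Big[2\delta\varpi\log_\beta r+\Lambda+\Phi(2\log_\beta r)\Big]+O(r^{-1-\kappa}\log^6r),$$

and that the policy of Definition 3.3 has the same expansion. Here $\gamma$ is the discount rate, $\beta$ and $\delta$ are explicit, and $\varpi$, $\Lambda$ and the periodic function $\Phi$ are functionals of a reflected Brownian motion. The exponent $\kappa$ is positive throughout Case IIA and equals $1$ in its interior. The policy has no tuning parameters. Theorem 4.2 shows that it describes the exactly optimal policy, and that no choice of the parameters in [7] is as accurate.

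Our method is a comparison of generators, as in [5, 6, 11], combined with perturbed test functions, which were applied to this network in [14]. The threshold solves a one-dimensional problem of the type studied by Naor [16], with the price of idleness supplied by the Brownian value function. This price is evaluated at the workload where Server 2 is predicted to starve. That choice cancels the leading errors, including those near the boundary of the workload space.

Section 2 describes the network. Section 3 introduces the Brownian value function and the policy. Section 4 states the main results and deduces them from Theorems 4.7, 4.8 and 4.9, which are proved in Section 5. The Appendix contains the estimates for reflected Brownian motion. Throughout, $r$ is large, and $C,c$ are positive constants that depend neither on $r$ nor on the policy.

## 2. The crisscross network

### 2.1. Queueing network model

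Jobs of Classes 1 and 2 arrive in independent Poisson streams of rates $\lambda_1^r,\lambda_2^r$ and share Server 1. A completed Class 1 job departs. A completed Class 2 job becomes a Class 3 job, which departs after service by Server 2. Class $j$ services are exponential with rate $\mu_j$, preemption is allowed, and the system starts empty. Put

$$\beta=\mu_2/\mu_3,\qquad \rho=1-1/\beta,\qquad \nu=\mu_2/\mu_1 .$$

**Assumption 2.1** (Heavy traffic). We have $\beta>1$ and, for some $\theta_1,\theta_2\in\mathbb R$,
$$\lambda_1^r=\rho\mu_1+\theta_1/r,\qquad \lambda_2^r=\mu_3+\theta_2/r .$$

Sequences with varying $\mu$ and $\theta$ are discussed in Remark 4.3.

### 2.2. Scheduling control

On a filtered probability space take the arrival processes and three Poisson random measures on $\mathbb R_+\times[0,1]$ with intensities $\mu_j\,dt\,da$. All are independent and Poisson with respect to the filtration. A *policy* is a predictable process $u(t)\in[0,1]^3$ such that $u_1+u_2\le1$, and $u_j(t)=0$ when the queue length $Q_j(t-)$ is zero. A point $(t,a)$ of the $j$th measure completes a Class 3, 2 or 1 service (for $j=3,2,1$, respectively) if $a<u_j(t)$.

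Keep $u_1,u_2$ fixed and let Server 2 work whenever it can. This leaves $Q_1,Q_2$ unchanged and can only decrease $Q_3$, path by path. We therefore always take $u_3=\mathbf 1_{\{Q_3>0\}}$, and write

$$\iota_1=1-u_1-u_2,\qquad \iota_2=1-u_3,\qquad \iota=\iota_1+\iota_2,\qquad \tilde u=u_1-\rho .$$

The controlled generator is

$$\begin{aligned}\mathcal Af(q)={}&\sum_{j=1}^2\lambda_j^r[f(q+e_j)-f(q)]+\mu_1u_1[f(q-e_1)-f(q)]\\&+\mu_2u_2[f(q-e_2+e_3)-f(q)]+\mu_3u_3[f(q-e_3)-f(q)].\end{aligned}$$

Fix $\gamma>0$ and let $\alpha=\gamma/r^2$. A policy defines a probability measure on state–action pairs by

$$\langle F\rangle=\alpha\,\mathbb E\int_0^\infty e^{-\alpha t}F(Q(t),u(t))\,dt .$$

We write $\langle F;A\rangle=\langle F\mathbf 1_A\rangle$. For $f$ of polynomial growth, Dynkin's formula gives

$$\langle\mathcal Af\rangle=\alpha\langle f\rangle-\alpha f(0).\tag{2.1}$$

### 2.3. The cost function

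For $h\in(0,\infty)^3$, the cost of [7] and its optimal value are

$$J^r(u)=\mathbb E\int_0^\infty e^{-\gamma t}\,h\cdot\frac{Q(r^2t)}r\,dt=\frac{\langle h\cdot q\rangle}{\gamma r},\qquad V^r=\inf_uJ^r(u).$$

**Assumption 2.2** (Case IIA). We have $\delta:=h_1/\nu-h_2+h_3>0$, $h_2\ge h_3$ and $h_2\mu_2\ge h_1\mu_1$.

We speak of the *strict case* when the last two inequalities are strict. For a state $q$ put

$$x=\nu q_1+q_2,\qquad y=q_2+q_3,\qquad w=(x,y),\qquad z=x-y,\qquad m=\nu q_1\wedge q_3 .$$

Thus $x$ and $y$ are multiples of the two workloads. Since $q_2=x\wedge y-m$,

$$h\cdot q=\hat h(w)+\delta m,\qquad \hat h(w)=h_1x/\nu+h_3y-\delta(x\wedge y).\tag{2.2}$$

## 3. Brownian control problem

### 3.1. The workload formulation

Let $B$ be a planar Brownian motion from $0$ with drift and covariance

$$b=(\nu\theta_1+\theta_2,\ \theta_2),\qquad \Sigma=\begin{pmatrix}2\nu\rho\mu_2+2\mu_3&\mu_3\\ \mu_3&2\mu_3\end{pmatrix}.$$

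Let $W=(X,Y)$ be $w+B$ with each coordinate reflected at zero. Denote its semigroup by $P_t$, and put $\mathcal L=\frac12\operatorname{tr}(\Sigma D^2)+b\cdot\nabla$. Define

$$v(w)=\int_0^\infty e^{-\gamma t}P_t\hat h(w)\,dt,\qquad \Pi[\phi]=\gamma\int_0^\infty e^{-\gamma t}P_t\phi(0)\,dt .$$

Under Assumption 2.2, $\hat h$ is nondecreasing in each coordinate, and the value of the BCP is $J^*=v(0)$; see [7, Section 3.1].

The two marginals of $\Pi$ are exponential. In the open quadrant, $\Pi$ solves $\mathcal L^*\Pi=\gamma\Pi$ in distributions, so it has a smooth positive density there.

Let $\mathcal N$ be the class of $C^2$ functions on $\mathbb R_+^2$ with Lipschitz second derivatives and with $f_x(0,y)=f_y(x,0)=0$. The next two lemmas are proved in the Appendix.

**Lemma 3.1.** *Let $\phi$ be Lipschitz with constant $1$. For $t>0$ we have $P_t\phi\in\mathcal N$, $\partial_tP_t\phi=\mathcal LP_t\phi$, and*
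$$|D^kP_t\phi|\le C(t\wedge1)^{(1-k)/2},\qquad k=1,2,3.$$
*If instead $\phi$ is Borel and $|\phi|\le1$, the same holds with exponent $-k/2$.*

**Lemma 3.2.**

(a) *We have $v\in\mathcal N$ and $\gamma v-\mathcal Lv=\hat h$. The derivatives of $v$ of orders $1,2,3$ are bounded.*

(b) *Off the diagonal, $v$ is smooth up to the axes, and $|D^kv|\le C(|z|\wedge1)^{3-k}$ for $k=4,5$. If $z>0$, then $|D^kv_{xx}|\le C(z\wedge1)^{1-k}e^{-cz}$ for $k=1,2,3$.*

(c) *For some $K\ge0$, we have $v_x\ge c(x\wedge1)e^{-Kz^-}$ and $v_y\ge c(y\wedge1)e^{-Kz^+}$. In the strict case one can take $K=0$.*

(d) *If $x\ge y>0$, then $|v_{xy}|\le Cv_y$ and $|v_{yy}|\le Cv_y/(y\wedge1)$.*

On the diagonal we set $D^3v$ and $\nabla\hat h$ equal to zero. In the original units we use

$$U(w)=r^3v(w/r),\qquad \mathcal L_r=\tfrac12\operatorname{tr}(\Sigma D^2)+r^{-1}b\cdot\nabla .$$

Then $\alpha U-\mathcal L_rU=\hat h$ and $\alpha U(0)=\gamma rJ^*$. Since $U_{xy}$ vanishes on both axes,

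$$|D^kU|\le Cr^{3-k}\quad(k=1,2,3),\qquad |U_{xy}|\le C(x\wedge y\wedge r).\tag{3.1}$$

### 3.2. The policy

Define the point $\xi(q)$ and the price $p(q)$ by

$$\xi(q)=(\nu q_1+q_2+q_3,\ q_2),\qquad p(q)=U_y(\xi(q))=r^2v_y(\xi(q)/r).$$

**Definition 3.3** (Control policy $u^{r,*}$). A server idles only when it has no jobs. When Buffers 1 and 2 are both nonempty, Server 1 serves Buffer 2 if
$$\delta\beta^{q_3}<\rho^2\mu_3\,p(q),$$
and serves Buffer 1 otherwise.

The rule has the following motivation. Suppose that Buffers 1 and 2 are long, and Server 1 replenishes Buffer 3 up to level $k$. Then $Q_3$ has mean about $k-1/(\beta-1)$, and it is zero a fraction about $\rho\beta^{-k}$ of the time. If each lost service at Server 2 costs $p$, the cost rate is about

$$G_k(p)=\delta\Big(k-\frac1{\beta-1}\Big)+\rho\mu_3p\beta^{-k}.$$

Since

$$G_{k+1}(p)-G_k(p)=\delta-\rho^2\mu_3p\beta^{-k},\tag{3.2}$$

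the least minimizer over $k\ge0$ is $k^*(p)=\min\{k\ge0:\rho^2\mu_3p\le\delta\beta^k\}$. The inequality in Definition 3.3 says that $q_3<k^*(p(q))$. The point $\xi(q)$ is the typical workload at the end of an excursion that empties Buffer 3.

We put

$$g(p)=\min_{k\ge0}G_k(p),\qquad \bar g(p)=\min_{k\in\mathbb Z}G_k(p),$$

so that $\bar g(\beta p)=\bar g(p)+\delta$ for $p>0$. Note that $p(q)=0$ when $q_2=0$, and that

$$p\beta^{-k^*(p)}\le C,\qquad k^*(p(q))\le2\log_\beta r+C,\qquad |g(p(q))|\le2\delta\log_\beta r+C.\tag{3.3}$$

## 4. Expansion of the cost and optimality of the proposed policy

Let $\varpi=\Pi(x>y)$ and $\Lambda=\Lambda_0+\Lambda_1$, where

$$\begin{aligned}\Lambda_0={}&\Pi\Big[\tfrac12\theta_1\nu(2\nu-1)v_{xx}+\tfrac12\theta_2(v_{xx}+2v_{xy}+v_{yy})\\&\qquad+\nu(\nu-1)\rho\mu_2v_{xxx}+\tfrac12\mu_3(v_{xxy}+v_{xyy})\Big]-\tfrac12h_2,\\ \Lambda_1={}&\frac{h_3-\delta\varpi}{\beta-1}+\nu\delta(\beta-1)(1-\varpi).\end{aligned}$$

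Define

$$\Phi(s)=\Pi\big[\bar g(\beta^sv_y)-\delta s;\ x>y\big],\qquad M_r=2\delta\varpi\log_\beta r+\Lambda+\Phi(2\log_\beta r).$$

By Lemma 3.2(c), $\Phi$ is finite. It is continuous and has period $1$. The main results hold under Assumptions 2.1 and 2.2.

**Theorem 4.1.** *There is $\kappa\in(0,1]$, with $\kappa=1$ in the strict case, such that both $V^r$ and $J^r(u^{r,*})$ equal*
$$J^*+\frac{M_r}{\gamma r}+O(r^{-1-\kappa}\log^6r).$$
*In particular, $r\,(J^r(u^{r,*})-V^r)\to0$.*

**Theorem 4.2.** *Let $\{u^r\}$ be a sequence of policies.*

(a) *Suppose that $r(J^r(u^r)-V^r)\to0$, as is the case for exactly optimal policies. Then, under $u^r$, we have $\langle|u-u^{r,*}(q)|\rangle\to0$.*

(b) *Suppose that, for some integers $c_r$, we have $u_2^r=\mathbf 1_{\{Q_3<c_r\}}$ whenever $\nu Q_1>Q_3$ and $Q_2>0$. Then $\liminf_{r\to\infty} r(J^r(u^r)-V^r)>0$.*

**Remark 4.3.**

(a) The policy of [7, Definition 3.6] satisfies the hypothesis of Theorem 4.2(b), whatever its threshold parameters.

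(b) In [7], the parameters $(\mu^r,\theta^r)$ may converge at an arbitrary speed. All constants in the proof of Theorem 4.1 are locally uniform in $(\mu,\theta)$. The theorem therefore holds for such sequences, provided $\mu^r$ satisfies Assumption 2.2 and the policy and the coefficients are computed from $(\mu^r,\theta^r)$.

(c) The lower bound $\liminf J^r\ge J^*$ of [7, Theorem 4.1] also covers anticipating controls. Hence $u^{r,*}$ is asymptotically optimal in the sense of that paper. Our finer lower bound concerns nonanticipating policies only.

(d) The function $\Phi$ need not be constant. Take the strict case with $\theta_1,\theta_2>0$, and let $\gamma\downarrow0$. Both $Y$ and $X-Y$ drift to infinity. So $\varpi\to1$ and, by (A.4), $\gamma v_y\to h_3-\delta>0$ in $\Pi$-probability. The oscillation of $\Phi$ then tends to that of $\bar g(\beta^s)-\delta s$, which is positive because $\bar g$ is piecewise linear.

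(e) We do not claim that the error bound is sharp. Cases IIB–IID and nonexponential primitives are not treated.

*Outline of the proofs.* By (2.2), the cost splits into $\langle\hat h\rangle$ and $\delta\langle m\rangle$. Theorem 4.7 writes the first as the Brownian value, plus a constant, plus the price of all idleness. Theorem 4.8 evaluates the sum of the second and the price of idleness at Server 2, up to a nonnegative slack. Both hold for every policy of bounded scaled cost. Theorem 4.9 shows that the slack is negligible under $u^{r,*}$. Three preliminary lemmas control the errors.

We use the notation

$$L=\log r,\qquad \ell=\lceil L^3\rceil,\qquad N=\lceil K_0L\rceil,\qquad d(w)=1+\min\{x,y,|z|,r\},$$

$$I=\langle\mu_2\iota_1U_x+\mu_3\iota_2U_y\rangle,\qquad S=\langle m;\ m>(1+\nu)N\rangle .$$

A policy is *moderate* if $\langle h\cdot q\rangle\le K_1r$. The constants $K_0\ge5/\log\beta$ and $K_1>\gamma J^*$ are fixed in the proof of Theorem 4.9.

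**Lemma 4.4.** *For a moderate policy, $\langle\iota\rangle\le C/r$ and $\langle1/d\rangle\le CL/r$. Moreover,*
$$\langle(x\wedge r)\iota_1+(y\wedge r)\iota_2\rangle\le C(1+I)r^{-\kappa}$$
*for some $\kappa\in(0,1]$, with $\kappa=1$ in the strict case.*

*Proof.* We have $\mathcal Ax=b_1/r+\mu_2\iota_1$ and $\mathcal Ay=b_2/r+\mu_3\iota_2$. So (2.1) gives the first bound.

Let $F(0)=F'(0)=0$ and $F''(s)=\mathbf 1_{\{|s|\le2r\}}/(1+|s|)$. Then $F$ is convex and $|F'|\le CL$. Let $\zeta$ be one of $x,y,z$. In $\mathcal AF(\zeta)$ every Taylor remainder is nonnegative. Keeping the remainder of one arrival that changes $\zeta$, we get
$$\mathcal AF(\zeta)\ge c\,\frac{\mathbf 1_{\{|\zeta|\le r\}}}{1+|\zeta|}-CL(\iota+1/r).$$
Since $\alpha\langle F(\zeta)\rangle\le CL/r$, the second bound follows.

If $K=0$, the third bound is immediate from Lemma 3.2(c). Otherwise let $R=L/(2K)$. That lemma gives
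$$\langle(y\wedge r)\iota_2;\ z\le Rr\rangle\le CIr^{-1/2}.$$
For $\eta\in(0,1)$, let $F(s)=\cosh(\eta s^+)-1$ for $s\le R$, continued affinely as a $C^1$ function. Then $F'\le\eta(F+1)$, $F''\le\eta^2(F+1)$ and $F'(s)\le e^{\eta R}(s^+\wedge1)$. Hence
$$r^2\mathcal AF(z/r)\le rF'(z/r)(\mu_2\iota_1-\mu_3\iota_2)+C\eta\,(F(z/r)+1).$$
Fix $\eta$ with $C\eta\le\gamma$. Using (2.1), and $U_x\ge cr(x\wedge r)$ on $\{z>0\}$, we obtain
$$r\mu_3\langle F'\iota_2\rangle\le\gamma+r\mu_2\langle F'\iota_1\rangle\le\gamma+Ce^{\eta R}I/r .$$
Since $F'(R)\ge ce^{\eta R}$, this gives $r\langle\iota_2;z>Rr\rangle\le Ce^{-\eta R}+CI/r$. The argument for $\iota_1$ is symmetric. Any positive $\kappa\le\min\{1/2,\eta/(2K)\}$ works. $\square$

Our errors will be measured by

$$\mathcal E=L^4/r+S/L^3+(1+I)r^{-\kappa}.$$

By Lemma 4.4, for a moderate policy and any fixed $c>0$,

$$\big\langle\ell/d+\mathbf 1_{\{m\ge c\ell\}}+\iota+(x\wedge r)\iota_1+(y\wedge r)\iota_2\big\rangle=O(\mathcal E).\tag{4.1}$$

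For a function $\phi$ of $q$, let $\nabla^*\phi(q)$ be the largest absolute change of $\phi$ in one transition from $q$.

**Lemma 4.5** (Local balance). *For bounded $\phi$ and $k\ge0$, both*
$$\big\langle\phi\,(\beta u_2\mathbf 1_{\{q_3=k\}}-\mathbf 1_{\{q_3=k+1\}})\big\rangle\quad\text{and}\quad\big\langle\phi\,(\rho\mathbf 1_{\{q_1=k\}}-u_1\mathbf 1_{\{q_1=k+1\}})\big\rangle$$
*are $O(\langle\nabla^*\phi\rangle+\|\phi\|_\infty/r)$, uniformly in $k$.*

*Proof.* For $|F|\le1$ we have $\mathcal A(\phi F)=\phi\mathcal AF+O(\nabla^*\phi)$. Apply (2.1) with $F=\mathbf 1_{\{q_3>k\}}$ and with $F=\mathbf 1_{\{q_1>k\}}$. $\square$

Put $\chi=\mu_2(\nu-1)/2$. For a function $f$ of $w$, Taylor's formula gives

$$\mathcal Af=\mathcal L_rf+\mu_2\iota_1f_x+\mu_3\iota_2f_y+\chi\tilde uf_{xx}+O\big((\iota+1/r)|D^2f|+|D^3f|^*\big).\tag{4.2}$$

Here the star denotes the essential supremum within distance $\nu+2$ of $w$. We also rewrite (2.1) as

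$$\langle\alpha f-\mathcal L_rf\rangle=\alpha f(0)+\langle\mathcal Af-\mathcal L_rf\rangle.\tag{4.3}$$

Call a Borel function $\phi$ on $\mathbb R_+^2$, which may depend on $r$, *regular* if

$$|\phi|\le C,\qquad |\phi(w')-\phi(w)|\le C\,\frac{1+|w'-w|}{d(w)}\quad\text{for all }w,w'.$$

A bounded function with $|\nabla\phi|\le C/d$ on $\{d>2\}$ is regular. By Lemma 3.2, examples are $\mathbf 1_{\{z>0\}}$ and the entries of $\nabla\hat h$, $D^2U/r$ and $D^3U$. Products of regular functions are regular.

**Lemma 4.6.** *For a moderate policy and a regular $\phi$,*
$$\langle\tilde u\phi\rangle=O(\mathcal E),\qquad \langle\phi\rangle=\Pi[\phi(r\,\cdot)]+O(L\mathcal E).$$

*Proof.* Sum the first balance relation over $k<\ell$, with weight $\phi\mathbf 1_{\{z>0\}}$. On $\{z>0\}$ we have $m=q_3$, so (4.1) gives $\langle(\beta u_2-1)\phi;z>0\rangle=O(\mathcal E)$. Here $\beta u_2-1=-\beta(\tilde u+\iota_1)$. On $\{z\le0\}$ we have $m=\nu q_1$, and the second relation gives $\langle\tilde u\phi;z\le0\rangle=O(\mathcal E)$ in the same way. This proves the first claim.

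Let $P^r_t$ be the semigroup of $rW(t/r^2)$, and put $f=\int_1^\infty e^{-\alpha t}P_t^r\phi\,dt$. Lemma 3.1 gives $|D^kP_t^r\phi|\le C(t\wedge r^2)^{-k/2}$. Thus $f\in\mathcal N$, $|Df|\le Cr$ and $|D^2f|\le CL$. In particular,
$$|f_x|\le CL(x\wedge r),\qquad |f_y|\le CL(y\wedge r).$$

Fix $w$, and let $1\le t\le d(w)^2/4$. The cylinder $\{|w'-w|<\sqrt t/2,\ 3t/4<t'\le t\}$ lies over the open quadrant. On it, regularity gives $|P^r_{t'}\phi(w')-\phi(w)|\le C\sqrt t/d(w)$. By the interior parabolic estimate, $|D^3P_t^r\phi(w)|\le C/(t\,d(w))$. Using the global bound for larger $t$, we conclude that $|D^3f|\le CL/d$. Hence $f_{xx}/L$ is regular.

Now (4.1), (4.2) and the first claim give $\langle\mathcal Af-\mathcal L_rf\rangle=O(L\mathcal E)$. Finally,
$$\alpha f-\mathcal L_rf=e^{-\alpha}P_1^r\phi=\phi+O(1/d),\qquad \alpha f(0)=\Pi[\phi(r\,\cdot)]+O(\alpha).$$
The second claim follows from (4.3). $\square$

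The next three theorems are proved in Section 5. We abbreviate $u^{r,*}(q)$ to $u^*$.

**Theorem 4.7.** *For a moderate policy, $\langle\hat h\rangle=\gamma rJ^*+I+\Lambda_0+O(L^2\mathcal E)$.*

**Theorem 4.8.** *There is a function $\sigma(q,u)\ge0$ such that, for every moderate policy,*
$$\mu_3\langle\iota_2U_y\rangle+\delta\langle m\rangle=M_r-\Lambda_0+\langle\sigma\rangle+O(L^2\mathcal E).$$
*It satisfies:*

(i) *$\sigma\ge cm$ on $\{z>0,\ q_3>N\}$ and on $\{z\le0,\ q_1>N\}$;*

(ii) *$\sigma\ge c|u_1-u_1^*|$ on $\{z<-N\}$;*

(iii) *$\sigma\ge c|u_2-u_2^*|\min\{1,|\delta-\rho^2\mu_3p(q)\beta^{-q_3}|\}$ on $\{z>0\}$.*

**Theorem 4.9.** *For suitable $K_0,K_1$, the policy $u^{r,*}$ is moderate. Under it, $\iota_1U_x=0$, $I\le C$, $S\le1/r$ and $\langle\sigma\rangle\le CL^3/r$.*

*Proof of Theorem 4.1.* By (2.2) and Theorems 4.7 and 4.8, every moderate policy satisfies

$$\langle h\cdot q\rangle=\gamma rJ^*+M_r+\mu_2\langle\iota_1U_x\rangle+\langle\sigma\rangle+O(L^2\mathcal E).\tag{4.4}$$

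Together with Theorem 4.9, this gives the expansion of $J^r(u^{r,*})$.

For the lower bound it now suffices to consider policies with $\langle h\cdot q\rangle\le\gamma rJ^*+M_r+1$. These are moderate. Since $M_r=O(L)$ and $S\le\langle m\rangle$, Theorem 4.7 gives
$$I+\delta\langle m\rangle\le CL+C\langle m\rangle/L+CL^2r^{-\kappa}I .$$
Hence $I+\langle m\rangle\le CL$. By (i), $S\le C\langle\sigma\rangle$, and therefore
$$L^2\mathcal E\le CL^6r^{-\kappa}+C\langle\sigma\rangle/L .$$
Since $U_x\ge0$, (4.4) yields

$$\langle h\cdot q\rangle\ge\gamma rJ^*+M_r+\tfrac12\langle\sigma\rangle-CL^6r^{-\kappa}.\tag{4.5}$$

This proves the theorem. $\square$

*Proof of Theorem 4.2.* (a) By Theorem 4.1 and (4.5), $\langle\sigma\rangle\to0$. The preceding proof also gives $\langle m\rangle\le CL$ and $L^2\mathcal E\to0$. By Lemma 4.6, the law of $w/r$ under $\langle\cdot\rangle$ converges weakly to $\Pi$. On $\{z>0\}$ we have $\xi=w+(m,-m)$. So on this set the law of $\xi/r$ converges to the restriction of $\Pi$ to $\{x>y\}$.

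It suffices to work along subsequences for which
$$\log_\beta(\rho^2\mu_3r^2/\delta)=n_r+s_\infty+o(1),\qquad n_r\in\mathbb Z .$$
Put
$$s(q)=\log_\beta(\rho^2\mu_3p(q)/\delta)=n_r+s_\infty+\log_\beta v_y(\xi/r)+o(1).$$
In the sector $\{x>y>0\}$, the function $v_y$ solves a constant-coefficient elliptic equation with constant right side, so it is real analytic. It is positive and tends to zero at the $x$-axis. Its level sets in the sector are therefore $\Pi$-null, and
$$\lim_{\eta\downarrow0}\ \limsup_{r}\ \langle1;\ z>0,\ \operatorname{dist}(s(q),\mathbb Z)\le\eta\rangle=0 .$$

By (iii), $\langle|u_2-u_2^*|;z>0\rangle\to0$. By (ii), $\langle|u_1-u_1^*|;z<-N\rangle\to0$. The set $\{|z|\le N\}$ has measure $O(L^2/r)$. Finally, $|u_1+u_2-u_1^*-u_2^*|\le\iota_1$ and $\langle\iota_1\rangle\to0$. This proves (a).

(b) Suppose that $r(J^r(u^r)-V^r)\to0$ along a subsequence, which we refine as above. For each sufficiently negative integer $j$, the set
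$$\{x>y>0,\ j-1<s_\infty+\log_\beta v_y<j\}$$
is open and nonempty. Choose a Lipschitz $\phi\ge0$ with compact support in it and with $\Pi[\phi]>0$. For large $r$, on $\{\phi(w/r)>0,\ q_3\le N\}$ we have $q_2>0$ and $k^*(p(q))=n:=n_r+j$.

Let $\pi_k=\langle\phi(w/r);q_3=k\rangle$. Then $\pi_0\to0$, and (i) gives $\sum_{k\le N}\pi_k\to\Pi[\phi]$. Lemma 4.5 and part (a) give
$$\sum_{k<N}\big|\pi_{k+1}-\beta\pi_k\mathbf 1_{\{k<n\}}\big|\to0 .$$
Summing separately over $k\ge n$ and over $k<n$, we find that $\pi_n\to\rho\Pi[\phi]$ and $\pi_{n-1}\to\rho\Pi[\phi]/\beta$.

If $c_r\ne n$, the policies $u^r$ and $u^*$ disagree at level $n$ or at level $n-1$. By (a), we must have $c_r=n_r+j$ eventually. This cannot hold for two values of $j$. $\square$

## 5. Proofs of Theorems 4.7, 4.8 and 4.9

We write $A\simeq A'$ when $A-A'=O(L^2\mathcal E)$.

*Proof of Theorem 4.7.* We expand $\mathcal AU$ to third order. The remainder is $O(1/d)$, by Lemma 3.2(b) away from the diagonal and by (3.1) within a bounded distance of it. The result is

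$$\begin{aligned}\mathcal AU-\mathcal L_rU={}&\mu_2\iota_1(U_x-\tfrac12U_{xx})+\mu_3\iota_2(U_y-\tfrac12U_{yy})+\chi\tilde uU_{xx}\\&+\frac1{2r}\big[\theta_1\nu^2U_{xx}+\theta_2(U_{xx}+2U_{xy}+U_{yy})\big]\\&+\tfrac12\mu_3(U_{xxy}+U_{xyy})+\tfrac16\mu_2(1-\nu^2)\tilde uU_{xxx}+O(\iota+1/d).\end{aligned}\tag{5.1}$$

Lemma 4.6 evaluates the last two lines. It remains to treat the second derivatives in the first line, which are of order $r$.

*Step 1: the idleness terms.* Apply (4.2) to $U_x$ away from the diagonal. Within a bounded distance of the diagonal, expand only to first order. In both cases,
$$\mathcal AU_x=\alpha U_x-\hat h_x+\mu_2\iota_1U_{xx}+\mu_3\iota_2U_{xy}+\chi\tilde uU_{xxx}+O(\iota+1/d).$$
Now use (2.1) with $U_x(0)=0$, together with (3.1), (4.1) and Lemma 4.6. The same argument applies to $U_y$, and we obtain

$$\mu_2\langle\iota_1U_{xx}\rangle\simeq\Pi[\hat h_x],\qquad \mu_3\langle\iota_2U_{yy}\rangle\simeq\Pi[\hat h_y]=h_3-\delta\varpi.\tag{5.2}$$

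Off the diagonal, $\hat h_x+\hat h_y=h_2$.

*Step 2: the controlled variance.* We claim that

$$\mu_2\langle\tilde uU_{xx}\rangle\simeq\nu\,\Pi[\theta_1v_{xx}+2\rho\mu_2v_{xxx}].\tag{5.3}$$

We use a smoothed and truncated version of the test function $\nu q_1U_{xx}$. Let
$$H(x,y)=L^{-2}\big[U(x+2L,y)-2U(x+L,y)+U(x,y)\big].$$
This is an average of $U_{xx}(x+s,y)$ over $0\le s\le2L$. Thus $|H|\le Cr$ and $H_y(x,0)=0$. Moreover,

$$|D^kH|\le C\big(L+(|z|\wedge r)\big)^{1-k}e^{-cz^+/r},\qquad k=1,2,3.\tag{5.4}$$

For $|z|\ge4L$ this is Lemma 3.2(b). For $|z|<4L$ it follows from the definition of $H$ and $|D^3U|\le C$. The same two cases show that $(H-U_{xx})/L$ is regular and that $H_x=U_{xxx}+O(L/d)$.

Put $n=z^++(m\wedge rL)$. This function has bounded jumps. If $m\le rL/2$, it equals $\nu q_1$ at $q$ and at all neighboring states. Consequently,

$$\mathcal A(nH)=n\mathcal AH+\Big(\frac{\nu\theta_1}r-\mu_2\tilde u\Big)H+\nu\mu_2(2\rho+\tilde u)H_x+O\big(1/d+r\mathbf 1_{\{m>rL/2\}}\big).\tag{5.5}$$

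The last error has mean at most $CS/L\le CL^2\mathcal E$.

We next show that $\langle n(\mathcal AH-\alpha H)\rangle\simeq0$. The function $\mathcal L_rH-\alpha H$ is a second difference quotient of $-\hat h$. It is $O(1/L)$ and vanishes unless $-2L<z<0$. By (4.2) and (5.4),
$$|\mathcal AH-\alpha H|\le C\iota+\frac{C}{L+(|z|\wedge r)}.$$
Since $m\le x\wedge y$, (4.1) gives $\langle(m\wedge rL)\iota\rangle\le CL\mathcal E$. Also
$$\Big\langle\frac m{L+(|z|\wedge r)}\Big\rangle\le CL\langle1/d\rangle+S/L\le CL^2\mathcal E .$$
This disposes of the part $m\wedge rL$ of $n$.

For the part $z^+$, (5.4) gives
$$z^+|DH|\le C(z^+\wedge r),\qquad z^+|D^2H|\le C,\qquad z^+|D^3H|^*\le C/d .$$
Thus $z^+|H_x|\le C(x\wedge r)$, and $z^+H_{xx}$ is regular. On the segment from $(x,0)$ to $(x,y)$, the difference of the coordinates is at least $z$. Integrating $H_{yy}$ along it gives $z^+|H_y|\le Cy$, and hence $z^+|H_y|\le C(y\wedge r)$. Now (4.1), (4.2) and Lemma 4.6 give $\langle z^+(\mathcal AH-\alpha H)\rangle=O(\mathcal E)$.

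By (2.1), $\langle\mathcal A(nH)\rangle=\alpha\langle nH\rangle$. Since $H_x$ is regular, (5.5) yields
$$\mu_2\langle\tilde uH\rangle\simeq\nu\langle\theta_1H/r+2\rho\mu_2H_x\rangle .$$
The two observations after (5.4) let us replace $H$ by $U_{xx}$ on both sides. Lemma 4.6 then gives (5.3).

Substituting (5.2) and (5.3) into (5.1), and using (4.3) with $f=U$, proves the theorem. $\square$

*Proof of Theorem 4.8.* We write $p=p(q)$ and $Z=\langle(1-u_2)\beta^{-q_3}p\rangle$.

*Step 1: the price of starvation.* The two arrivals move $\xi$ by $(\nu,0)$ and $(1,1)$. The three services move it by $(-\nu,0)$, $(0,-1)$ and $(-1,0)$. The last two services multiply $\beta^{-q_3}$ by $1/\beta$ and by $\beta$, respectively. By (3.1), with all derivatives evaluated at $\xi$,

$$\begin{aligned}\beta^{q_3}\mathcal A\big(\beta^{-q_3}U_y(\xi)\big)&=(\mu_2-\mu_3)(u_3-u_2)p+\mu_2(\iota_2-u_1)U_{xy}+\mu_3(1-u_2)U_{yy}+O(1),\\ \beta^{q_3}\mathcal A\big(\beta^{-q_3}U_{yy}(\xi)\big)&=(\mu_2-\mu_3)(u_3-u_2)U_{yy}+O(1).\end{aligned}$$

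Let $F=\beta^{-q_3}\big(U_y-U_{yy}/(\beta-1)\big)(\xi)$. Then
$$\mathcal AF=\beta^{-q_3}\big[(\mu_2-\mu_3)(1-u_2-\iota_2)p+\mu_3\iota_2U_{yy}+\mu_2(\iota_2-u_1)U_{xy}+O(1)\big].$$
When $\iota_2=1$ we have $q_3=0$ and $\xi=w$. Also $u_1\le1-u_2$. Since $\xi_1\ge\xi_2$, Lemma 3.2(d) gives $|U_{xy}(\xi)|\le Cp/r$. Finally, $\alpha|F|\le C\beta^{-q_3}$ and $\alpha|F(0)|\le C/r$. So (2.1) gives, *for every policy*,

$$\langle\iota_2U_y\rangle=Z+\frac{\langle\iota_2U_{yy}\rangle}{\beta-1}+O\Big(\langle\beta^{-q_3}\rangle+\frac{1+Z+\langle\iota_2U_y\rangle}r\Big).\tag{5.6}$$

Now let the policy be moderate. Applying (2.1) to $\mathbf 1_{\{q_3>k\}}$ shows that $\langle1;q_3=k+1\rangle\le\beta\langle1;q_3=k\rangle$. Each level $k\le N$ therefore contributes at most $\langle\iota_2\rangle$ to $\langle\beta^{-q_3}\rangle$, and so $\langle\beta^{-q_3}\rangle\le CL/r$. Then (5.6) gives $Z\le C(1+I)$. With (5.2), it follows that

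$$\mu_3\langle\iota_2U_y\rangle\simeq\mu_3Z+\frac{h_3-\delta\varpi}{\beta-1}.\tag{5.7}$$

It remains to evaluate $\langle\Gamma\rangle$, where $\Gamma=\delta m+\mu_3(1-u_2)\beta^{-q_3}p$.

*Step 2: the region $z>0$.* Here $m=q_3$ and $u_2^*=\mathbf 1_{\{q_3<k^*(p)\}}$. Put $\Delta_k=G_k(p)-g(p)$, which is nonnegative for $k\ge0$. Define
$$\phi_k(p)=\frac{g(p)-\delta k}{\beta-1}+\frac\delta{(\beta-1)^2}+\frac{\Delta_{k+1}}\rho\mathbf 1_{\{k\ge k^*(p)\}},\qquad -1\le k<N.$$
Set $\phi_N=1$, and $\phi_k=0$ for $k>N$. We claim that, with $k=q_3$,

$$\Gamma+\beta u_2\phi_k-\phi_{k-1}=g(p)+\sigma+O(1/r),\tag{5.8}$$

where

$$\sigma=\begin{cases}(1-u_2)\Delta_k/\rho,&k<k^*,\\ u_2(\beta\Delta_{k+1}-\Delta_k)/\rho,&k^*\le k<N,\\ \beta u_2,&k=N,\\ \delta k-g(p)-\mathbf 1_{\{k=N+1\}},&k>N.\end{cases}$$

To check this for $k<N$, first omit the last term in the definition of $\phi_k$. The left side of (5.8) is then exactly $g+(1-u_2)\Delta_k/\rho$. Since $\Delta_{k^*}=0$, the omitted terms add $(\beta u_2\Delta_{k+1}-\Delta_k)\mathbf 1_{\{k\ge k^*\}}/\rho$. The same calculation at $k=N$ with $u_2=0$ gives $\phi_{N-1}=\delta N+\mu_3p\beta^{-N}-g$. Since $p\beta^{-N}\le C/r$, the cases $k\ge N$ follow.

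By (3.2) and (3.3), $\sigma$ is nonnegative and satisfies (i) and (iii) in this region.

For $k\le N$ we have $|\phi_k(p(q))|\le CL$. Each $\phi_k$ is continuous in $p$, because $\Delta_{k+1}=0$ where the indicator jumps. By (3.3), $g$ and all the $\phi_k$ are uniformly Lipschitz functions of $\log p$. By Lemma 3.2(d),

$$|\nabla\log U_y|\le C/(y\wedge r)\qquad\text{on }\{x\ge y>0\}.\tag{5.9}$$

Let $\mathcal G=\{m\le\ell,\ d\ge3\ell\}$. Its complement has measure $O(\mathcal E)$. On $\mathcal G$ we have $q_2\ge d/2$, so (5.9) gives $\nabla^*(\phi_k\mathbf 1_{\{z>0\}})\le C/d$. Off $\mathcal G$, this quantity is at most $CL$.

Apply the first balance relation with weight $\phi_k\mathbf 1_{\{z>0\}}$, and sum over $0\le k\le N$. The total error is $O(L^2\mathcal E)$. The term $\phi_{-1}$ contributes $O(L\langle\iota_2\rangle)$. Hence (5.8) gives
$$\langle\Gamma;z>0\rangle\simeq\langle g(p)+\sigma;z>0\rangle .$$

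On $\mathcal G\cap\{z>0\}$, (5.9) and $\xi=w+(m,-m)$ give $|g(p)-g(U_y(w))|\le C\ell/d$. Elsewhere this difference is at most $CL$. By (5.9) again, $L^{-1}g(U_y)\mathbf 1_{\{z>0\}}$ is regular. Lemma 4.6 now gives
$$\langle g(p);z>0\rangle\simeq\Pi[g(r^2v_y);x>y].$$

The functions $g$ and $\bar g$ agree for $p>\delta/(\rho^2\mu_3)$, and otherwise differ by at most $C(1+|\log p|)$. So $|g-\bar g|\le C_\eta p^{-\eta}$ for each $\eta>0$. The marginals of $\Pi$ are exponential, so Lemma 3.2(c) gives $\Pi[v_y^{-\eta}]<\infty$ for small $\eta$, and for $\eta=1/2$ in the strict case. Replacing $g$ by $\bar g$ thus costs $O(r^{-2\eta})$. Decreasing $\kappa$ if necessary outside the strict case, we obtain

$$\langle\Gamma;z>0\rangle\simeq2\delta\varpi\log_\beta r+\Phi(2\log_\beta r)+\langle\sigma;z>0\rangle.\tag{5.10}$$

*Step 3: the region $z\le0$.* Here $m=\nu q_1$. Put
$$\psi_k=\beta\big[k+1-(N+1)\rho^{N-k}\big],\qquad 0\le k\le N,$$
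and $\psi_k=0$ otherwise. Then $\psi_N=0$. By concavity in $k$, we have $c\le\psi_k\le CL$ for $0\le k<N$. We require $K_0$ to be large enough that $(N+1)\rho^N\le1/r$. Direct substitution, with $k=q_1$, gives
$$\Gamma+\nu\delta(\rho\psi_k-u_1\psi_{k-1})=\nu\delta(\beta-1)+\sigma+O(1/r),$$
where now
$$\sigma=\mu_3(1-u_2)\beta^{-q_3}p+\nu\delta\begin{cases}(1-u_1)\psi_{k-1},&k\le N,\\ k-\beta+1,&k>N.\end{cases}$$

This function is nonnegative and satisfies (i). If $z<-N$, then $q_3>N$ and $u_1^*=\mathbf 1_{\{q_1>0\}}$, so (ii) holds. Sum the second balance relation with weights $\psi_k\mathbf 1_{\{z\le0\}}$, and use Lemma 4.6. This gives

$$\langle\Gamma;z\le0\rangle\simeq\nu\delta(\beta-1)(1-\varpi)+\langle\sigma;z\le0\rangle.\tag{5.11}$$

The theorem follows from (5.7), (5.10) and (5.11). $\square$

*Proof of Theorem 4.9.* Server 1 idles only when $x=0$, so $\iota_1U_x=0$. If $u_2^*=0$, then $q_3\ge k^*(p)$. So (3.3) gives

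$$(1-u_2^*)\beta^{-q_3}p\le C,\qquad\text{and hence}\quad Z\le C.\tag{5.12}$$

When $m>2\log_\beta r+C$, the action is $(1,0,1)$. Then both $q_1$ and $q_3$ have negative drift, bounded away from zero. For a small fixed $\epsilon>0$, both $F=e^{\epsilon\nu q_1}$ and $F=e^{\epsilon q_3}$ satisfy $\mathcal AF\le-cF$ at such states. So does their minimum $e^{\epsilon m}$. Therefore
$$\mathcal Ae^{\epsilon m}\le-ce^{\epsilon m}+r^C$$
at all states. Poisson variables have all exponential moments, so Dynkin's formula applies on finite time intervals. It gives $\sup_t\mathbb Ee^{\epsilon m(t)}\le r^{C}$, with a larger $C$. Thus $\langle m\rangle\le CL$, and we can fix $K_0$ so large that

$$\langle m;\ m>(1\wedge\nu)N\rangle\le1/r.\tag{5.13}$$

In particular, $S\le1/r$.

By (5.6) and (5.12), $I\le C(1+r\langle\iota_2\rangle)\le Cr$. From (3.1), (4.2) and (4.3), we have $\langle\hat h\rangle=\gamma rJ^*+I+O(r)$. Hence $\langle h\cdot q\rangle\le K_1r$ for a suitable $K_1$, and the policy is moderate. Lemma 4.4 now gives $\langle\iota_2\rangle\le C/r$, so $I\le C$.

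It remains to bound $\sigma$. There are three cases.

- If $z>0$, then $\sigma=0$ for $q_3\le N$, and $\sigma\le Cm$ otherwise.
- If $z\le0$ and $q_3\ge N$, then $u_1^*=\mathbf 1_{\{q_1>0\}}$. So $\sigma\le C/r+Cm\mathbf 1_{\{q_1>N\}}$.
- If $z\le0$ and $q_3<N$, then $|z|<N$. By (5.12), $\sigma\le CL\le CL^2/d$.

By (5.13) and Lemma 4.4, $\langle\sigma\rangle\le CL^3/r$. $\square$

## APPENDIX: PROOFS OF LEMMAS 3.1 AND 3.2

We use the classical local estimates for constant-coefficient elliptic and parabolic equations [10, 13]. On a ball or parabolic cylinder of radius $R\le1$, a solution of the homogeneous equation satisfies $|D^kf|\le CR^{-k}\sup|f|$ on the concentric set of half the radius. The same holds up to a flat boundary on which $f=0$. With a bounded right side $F$, the interior gradient bound is $C(R^{-1}\sup|f|+R\sup|F|)$. We also use Harnack's inequality and the maximum principle.

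Let $\tau_1,\tau_2$ be the hitting times of zero by $X,Y$, and put $\tau=\tau_1\wedge\tau_2$.

*Proof of Lemma 3.1.* We first show that, for bounded Borel $\phi$,

$$\operatorname{Lip}(P_t\phi)\le Ct^{-1/2}\|\phi\|_\infty.\tag{A.1}$$

We use a coupling by change of measure, as in [1]. Start $W'$ at $w'$, and drive it by $B$ with the extra drift $(w_j-w_j')/t$ in coordinate $j$ until that coordinate meets the corresponding coordinate of $W$. Reflection does not increase the distance between them, so $W'_t=W_t$. By Girsanov's theorem and Pinsker's inequality, the extra drift changes the law of $W'$ by at most $C|w-w'|/\sqrt t$ in total variation. This proves (A.1).

By (A.1) and the semigroup property, it suffices to treat Lipschitz $\phi$. The semigroup does not increase Lipschitz constants, so we may take $t\le1$. By uniform approximation, we may also assume that $\phi$ is smooth with bounded derivatives of all positive orders.

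In the open quadrant, $f(t,w)=P_t\phi(w)$ is smooth and solves $f_t=\mathcal Lf$. Differentiating the formula
$$X_t=\max\Big\{x+B_1(t),\ B_1(t)-\inf_{s\le t}B_1(s)\Big\}$$
and its analogue for $Y$ gives

$$f_x=\mathbb E_w[\phi_x(W_t);t<\tau_1],\qquad f_{xy}=\mathbb E_w[\phi_{xy}(W_t);t<\tau].\tag{A.2}$$

By the Markov property,

$$f_{xy}(t,w)=\mathbb E_w[f_{xy}(t/2,W_{t/2});\ t/2<\tau].\tag{A.3}$$

The explicit density of Brownian motion killed at zero gives, for $t\le1$,
$$\mathbb P_w(\tau_1>t)\le Cx/\sqrt t,\qquad \mathbb E_w[1/X_t;\ t<\tau_1]\le C/\sqrt t,$$
and likewise for $Y$. In particular $|f_x|\le1\wedge(Cx/\sqrt t)$. This and the corresponding bound on $f_y$ give the boundary conditions.

The interior estimate applied to $f_x$ yields $|f_{xy}|\le C(1/x+1/y+t^{-1/2})$. Inserting this in (A.3) gives $|f_{xy}|\le Ct^{-1/2}$. A second application of (A.3) gives $|f_{xy}|\le C(x\wedge y)/t$. By the interior estimate, $|\nabla f_{xy}|\le C/t$.

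For fixed $y>0$, we therefore have the one-dimensional equation
$$\big(\partial_t-\tfrac12\Sigma_{11}\partial_x^2-b_1\partial_x\big)f_x=\Sigma_{12}f_{xxy}+\tfrac12\Sigma_{22}f_{xyy}+b_2f_{xy}=O(1/t).$$
The gradient estimate with $R=(x\wedge\sqrt t)/2$ gives $|f_{xx}|\le Ct^{-1/2}$. The same bound holds for $f_{yy}$, and hence for $f_t$. Applying (A.1) for $P_{t/2}$ to time differences of $f$, we get $|\nabla f_t|\le C/t$. The last display now bounds $f_{xxx}$ by $C/t$, and $f_{yyy}$ is treated symmetrically. These bounds extend the derivatives and the equation to the closed quadrant. $\square$

*Proof of Lemma 3.2.* (a) Integrating Lemma 3.1 shows that $v$ is $C^2$ on the closed quadrant, with bounded first and second derivatives. It also gives the equation and the boundary conditions. In particular, $v_{xy}$ vanishes on both axes.

Put $\Sigma_0=\Sigma_{11}-2\Sigma_{12}+\Sigma_{22}>0$. In distributions on the open quadrant,
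$$\mathcal Lv_{xy}=\gamma v_{xy}+\delta(x\wedge y)_{xy},\qquad \mathcal L(x\wedge y)=-\tfrac12\Sigma_0(x\wedge y)_{xy}+b\cdot\nabla(x\wedge y).$$
So $\omega=v_{xy}+2\delta(x\wedge y)/\Sigma_0$ vanishes on the axes, and $\mathcal L\omega$ is a bounded function.

On the half-strip $\{0<x<1,\ y>0\}$ the function $\omega$ is bounded. Comparison with $C(1-e^{-ax})$, for large $a$ and $C$, gives $|\omega|\le Cx$ there. Similarly $|\omega|\le Cy$ for $y<1$. Where $x\wedge y\ge1$, the oscillation of $\omega$ on unit balls is bounded. The interior gradient estimate now shows that $\omega$ is Lipschitz, and hence so is $v_{xy}$. Differentiating $\gamma v-\mathcal Lv=\hat h$ once bounds $v_{xxx}$ and $v_{yyy}$.

(b) The ball of radius $R=(|z|\wedge1)/4$ about $w$ misses the diagonal and meets at most one axis. In it, $\mathcal Lv_{xy}=\gamma v_{xy}$. If $w$ is within $R/4$ of an axis, then $|v_{xy}|\le CR$ on the ball, and we use the boundary estimate. Otherwise we apply the interior estimate to $\nabla v_{xy}$. In both cases $|D^jv_{xy}(w)|\le C_jR^{1-j}$ for all $j\ge1$. Differentiating the equation expresses the pure derivatives through mixed and lower-order ones. By induction, $|D^kv|\le C_kR^{3-k}$ for all $k\ge3$.

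Now let $z>0$, and let $\tau_\Delta\le\tau_1$ be the hitting time of the diagonal. Before this time, $\hat h_x(W)=h_1/\nu$. Also $|W_t-w|\le C\sup_{s\le t}|B_s|$. So (A.2) gives
$$|v_x-h_1/(\nu\gamma)|\le C\,\mathbb E_we^{-\gamma\tau_\Delta}\le Ce^{-cz}.$$
All derivatives of $v_x$ are bounded on $\{z\ge1\}$. Interpolation on unit squares gives their exponential decay.

(c) By the analogue of (A.2) for $f_y$, and approximation of $\hat h$,

$$v_y=(h_3-\delta)f_0+\delta f_1,\qquad f_0=\mathbb E_w\!\int_0^{\tau_2}\!e^{-\gamma t}dt,\qquad f_1=\mathbb E_w\!\int_0^{\tau_2}\!e^{-\gamma t}\mathbf 1_{\{Y_t>X_t\}}dt.\tag{A.4}$$

Here $f_0=(1-e^{-ay})/\gamma$ for some $a>0$, and $h_3-\delta=h_2-h_1/\nu\ge0$. This settles the strict case. In general, we show that $f_1\ge c(y\wedge1)e^{-Kz^+}$.

Suppose that $y\ge1$, and put $T=z^++2$. With probability at least $ce^{-CT}$, we have $|B(t)-(0,t)|<1/4$ for all $t\le T$. On this event $\tau_2>T$, and $Y>X$ on $[T-1,T]$. This proves the bound for $y\ge1$.

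Suppose that $y<1$. With probability at least $cy$, the path $y+B_2$ stays in $(0,3)$ up to time $1$ and ends above $1$. Write $B_1$ as a multiple of $B_2$ plus an independent Brownian motion. At the cost of a constant factor in probability, we may then also require $\sup_{t\le1}|B_1(t)|\le C$. The Markov property reduces the claim to the case $y\ge1$.

The argument for $v_x$ is symmetric, with $h_1/\nu-\delta=h_2-h_3$ in place of $h_3-\delta$.

(d) In the sector $\{x>y>0\}$, both $v_{xy}$ and $f_1$ are bounded solutions of $\mathcal Lf=\gamma f$, and both are continuous up to its boundary. On that boundary, $|v_{xy}|\le C(y\wedge1)\le Cf_1$. The maximum principle gives $|v_{xy}|\le Cf_1\le Cv_y$ throughout the sector.

For $0\le z\le1$, the bound on $v_{yy}$ follows from (a) and (c). For $z>1$, apply Harnack's inequality and the gradient estimate to $f_1$ in the ball of radius $(y\wedge1)/2$. This gives $|\nabla f_1|\le Cf_1/(y\wedge1)$. The explicit function $f_0$ satisfies the same bound, and (A.4) completes the proof. $\square$
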